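\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Av}{Av}

\title{Anti-Ramsey Numbers of Tight Paths in Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anti-Ramsey number $\ar(n,r,F)$ is the least number of colors that forces a rainbow copy of $F$ in an edge-coloring of the complete $r$-graph on $n$ vertices. Erd\H{o}s, Simonovits and S\'os posed the problem of determining it for paths in graphs, and Simonovits and S\'os solved it for the path with $k$ edges when $n\geq ck^2$. For $r\geq 3$, the answer is known for linear and loose paths. In this paper, we treat the tight path $P_k^r$. Write $k=rs+t$ with $2\leq t\leq r+1$. For every $r\geq3$, all sufficiently large $k$ and all $n\geq k^2$, we prove that
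\[
\ar(n,r,P_k^r)=\binom nr-\binom{n-s}r+\ar(n-s,r,\LL_t^r),
\]
where $\LL_t^r$ is the family of tight linear forests with $t$ edges, and we describe the extremal colorings. The last term is $O(n^{r-2})$, and we evaluate it exactly when $r=3$ or $t\leq3$. The main ingredient is a stability lemma, proved by studying the influences of vertices on the length of a longest path in a random vertex subset.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element subsets, called edges, of a finite vertex set. We write $|G|$ for the number of edges of $G$, and $K_n^r$ for the complete $r$-graph on $n$ vertices. A subgraph of an edge-colored $r$-graph is \emph{rainbow} if its edges have pairwise different colors. For a family $\mathcal F$ of $r$-graphs, the \emph{anti-Ramsey number} $\ar(n,r,\mathcal F)$ is the least $c$ such that every edge-coloring of $K_n^r$ with at least $c$ colors has a rainbow copy of a member of $\mathcal F$.

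Let $\ex(n,r,\mathcal F)$ be the \emph{Tur\'an number}, the largest size of an $n$-vertex $r$-graph containing no member of $\mathcal F$. Colorings in which only one color is repeated show that
\begin{equation}\label{trivial}
\ar(n,r,F)\geq \ex(n,r,\{F-e:e\in F\})+2 .
\end{equation}

Anti-Ramsey numbers were introduced by Erd\H{o}s, Simonovits and S\'os \cite{ESS}, who determined them for cliques when $n$ is large and conjectured their values for cycles and paths. Jiang and Pikhurko \cite{JP} extended the result on cliques to doubly edge-critical graphs. The conjecture on cycles was proved by Montellano-Ballesteros and Neumann-Lara \cite{MN}. For paths, Simonovits and S\'os proved the following theorem, and Yuan \cite{Yuan} later settled the remaining cases.

\begin{theorem}[\cite{SS}]\label{graphs}
There is a constant $c$ with the following property. If $k=2s+t$ is sufficiently large, $t\in\{2,3\}$ and $n\geq ck^2$, then the path $P_k$ with $k$ edges satisfies $\ar(n,2,P_k)=\binom n2-\binom{n-s}2+t$.
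\end{theorem}

For $r\geq3$, most exact results concern expansions of graphs, in which each edge is enlarged by $r-2$ vertices of its own. Matchings were studied by \"Ozkahya and Young \cite{OY} and by Frankl and Kupavskii \cite{FK}. Expansions of doubly edge-critical graphs were treated by Li, Tang and Yan \cite{LTY}, and independently by Liu and Song \cite{LS}. The anti-Ramsey numbers of linear paths and cycles, and of the closely related loose paths and cycles, were determined for large $n$ in \cite{GLS,TLY,LTWY}. The usual approach is to start from a stability theorem for the corresponding Tur\'an problem, such as those in \cite{KMV,Pik}.

The \emph{tight path} $P_k^r$ has vertices $v_1,\ldots,v_{k+r-1}$, and its $k$ edges are the sets of $r$ consecutive vertices. Its Tur\'an problem was open for a long time; see \cite{FJKMV}. The bound $\ex(n,r,P_k^r)\leq\frac{k-1}r\binom n{r-1}$ is a case of Kalai's conjecture, which was proved only recently. The proof, credited to GPT-6 Astra, is presented by Mubayi and Verstra\"ete \cite{MV}; see also \cite{Fre}. It gives $\ar(n,r,P_k^r)\leq\frac{k-1}r\binom n{r-1}+1$. As far as we know, the asymptotic value of $\ar(n,r,P_k^r)$ for long tight paths has not been determined for any $r\geq3$.

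We extend Theorem \ref{graphs} to tight paths of every uniformity. A \emph{tight linear forest} is a vertex-disjoint union of tight paths, each with at least one edge. Let $\LL_t^r$ be the family of $r$-uniform tight linear forests with exactly $t$ edges. The notation $x\ll y$ means that $x$ is positive and sufficiently small in terms of $y$. Throughout the paper, the constants implicit in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $r$.

\begin{theorem}\label{main}
Let $n,r,k,s,t$ be integers with $r\geq3$, $k=rs+t$, $2\leq t\leq r+1$, $1/k\ll1/r$ and $n\geq k^2$. Then
\[
\ar(n,r,P_k^r)=\binom nr-\binom{n-s}r+\ar(n-s,r,\LL_t^r).
\]
Moreover, every coloring with $\ar(n,r,P_k^r)-1$ colors and no rainbow $P_k^r$ has a set $S$ of $s$ vertices such that each edge meeting $S$ has a color used on no other edge, and the edges avoiding $S$ contain no rainbow member of $\LL_t^r$.
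\end{theorem}

The last term of the formula involves only forests with at most $r+1$ edges. Let $D(n,b,j)$ be the packing number, the largest number of $b$-subsets of an $n$-set such that each $j$-set lies in at most one of them.

\begin{theorem}\label{values}
Under the assumptions of Theorem \ref{main},
\[
\ar(n,r,P_k^r)=\binom nr-\binom{n-s}r+
\begin{cases}
2, & \text{if } t=2,\\
D(n-s-1,r-1,r-3)+2, & \text{if } t=3,\\
\Theta(n^{r-2}), & \text{if } 4\leq t\leq r+1.
\end{cases}
\]
\end{theorem}

In particular, for fixed $r$ and fixed large $k$, the ratio $\ar(n,r,P_k^r)/\binom n{r-1}$ tends to $\lfloor (k-2)/r\rfloor$. When both $r\geq4$ and $t\geq4$, we do not determine the constant in the last term. For $3$-graphs, the answer is explicit in all three residue classes.

\begin{theorem}\label{three}
Let $k$ be sufficiently large and $n\geq k^2$. Then
\[
\ar(n,3,P_k^3)=\binom n3-\binom{n-s}3+
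\begin{cases}
2, & \text{if } k=3s+2,\\
3, & \text{if } k=3s+3,\\
n-s+1, & \text{if } k=3s+4.
\end{cases}
\]
\end{theorem}

When $r=3$ or $t\leq3$, our extremal colorings repeat only one color, so equality holds in (\ref{trivial}).

The usual approach is not available for tight paths, because nearly extremal $P_k^r$-free $r$-graphs need not resemble one another. One may take all edges meeting a set of about $k/r$ vertices, or a packing of cliques on $k+r-2$ vertices, no two of which share $r-1$ vertices. Our idea is to split the vertex set at random and grow one path in each part, starting from a common $(r-2)$-set. The two paths can be joined by a single edge, so the sum of their lengths cannot much exceed $k$. Its mean is close to $k$, so it is almost constant. Hence the two lengths are influenced by the same vertices, and this leads to about $k/r$ vertices of almost full degree. We then compare missing edges with extra colors, in the spirit of \cite{Pik,LTY}.

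Section 2 contains the lemmas, including the stability lemma. Theorems \ref{main} and \ref{values} are proved in Section 3, and Theorem \ref{three} in Section 4.

\section{Preliminaries}

We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$, and put $a^+=\max\{a,0\}$. Let $G$ be an $r$-graph on an $n$-set $V$, where $r\geq2$. Its \emph{shadow} $\partial G$ consists of the $(r-1)$-sets lying in an edge. The \emph{link} of a vertex $x$ is $\{e-x:x\in e\in G\}$. For an $(r-1)$-set $A$, let $N(A)=\{z:A+z\in G\}$.

A \emph{tuple} will mean a sequence of $r-1$ distinct vertices, and we treat it as a set when the order is irrelevant. The symbol $\Av$ denotes the average over all tuples $A$. Put
\[
d=\Av|N(A)|=r|G|\Big/\binom n{r-1}.
\]
For a tuple $A$ and $W\subseteq V$, let $\ell_A(W)$ be the largest number of edges in a tight path of $G$ whose vertex sequence begins with $A$ and whose other vertices lie in $W$. We set $\ell_A(W)=0$ if there is no such path. For a function $f$ on the subsets of $V$, let
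\[
\Delta_zf(W)=f(W+z)-f(W-z).
\]
Since $\ell_A$ is monotone, $\Delta_z\ell_A\geq0$.

The first lemma is a form of the rotation step in \cite[Section 3]{MV}.

\begin{lemma}\label{rotation}
Let $(x_1,\ldots,x_r)$ be an ordering of an edge of $G$, with indices modulo $r$, and let $A_i=(x_{i+1},\ldots,x_{i+r-1})$. Let $W\subseteq V$ and $\delta_i=\Delta_{x_i}\ell_{A_i}(W)$. Then
\[
\delta_1+\cdots+\delta_r\geq r
\qquad\text{and}\qquad
|\ell_{A_i}(W)-\ell_{A_j}(W)|\leq\delta_1+\cdots+\delta_r\quad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
Put $\lambda_i=\ell_{A_i}(W-x_i)$, so that $\lambda_i\leq\ell_{A_i}(W)\leq\lambda_i+\delta_i$. Placing $x_{i+1}$ in front of a path counted by $\lambda_{i+1}$ gives a path that begins with $A_i$ and continues in $W+x_i$. Thus $\lambda_i+\delta_i\geq\lambda_{i+1}+1$. Summing over $i$ gives the first inequality. For $i<j<i+r$, we also get
\[
\ell_{A_j}(W)\leq\lambda_j+\delta_j\leq\lambda_i+\delta_i+\cdots+\delta_j\leq\ell_{A_i}(W)+\delta_1+\cdots+\delta_r,
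\]
which gives the second.
\end{proof}

The first inequality implies $\sum_i\min\{\delta_i,r\}\geq r$. The pairs $(A,z)$ with $z\in N(A)$ are the orderings of the edges, and they fall into classes of $r$ rotations. Hence, for every $W$,
\begin{equation}\label{trunc}
\Av\sum_{z\in N(A)}\min\{\Delta_z\ell_A(W),r\}\geq d.
\end{equation}
Let $\E_p$ denote expectation when each vertex is put in $W$ independently with probability $p$. The Margulis--Russo formula \cite{Mar,Rus} states that $\frac{\mathrm d}{\mathrm dp}\E_pf=\sum_z\E_p\Delta_zf$. It was also used in the proof of the Erd\H{o}s--S\'os theorem for digraphs \cite{MV2}. By (\ref{trunc}), the function $h(p)=\Av\E_p\ell_A$ satisfies
\begin{equation}\label{russo}
h(0)=0\qquad\text{and}\qquad h'(p)=\Av\sum_{z\in V}\E_p\Delta_z\ell_A\geq d.
\end{equation}
This recovers Kalai's bound for tight paths.

\begin{lemma}[\cite{MV}]\label{kalai}
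If $r\geq2$ and $G$ is a $P_k^r$-free $r$-graph, then $|G|\leq\frac{k-1}r|\partial G|$.
\end{lemma}

\begin{proof}
By (\ref{russo}), we have $d\leq h(1)\leq(k-1)|\partial G|/\binom n{r-1}$.
\end{proof}

Next come two simple facts about tight linear forests. Note that a matching with $q$ edges belongs to $\LL_q^r$.

\begin{lemma}\label{zero}
Let $|U|>4r^2q^2$, and let $\mathcal G$ consist of at least three quarters of the $r$-subsets of $U$. If $\mathcal G$ is colored with no rainbow matching of size $q$, then there is a color such that every set of at most $rq$ vertices is disjoint from some edge of $\mathcal G$ of that color.
\end{lemma}

\begin{proof}
A set of at most $rq$ vertices meets a proportion at most $r^2q/|U|<1/(4q)$ of the $r$-subsets of $U$. Take a maximal rainbow matching in $\mathcal G$. At least half of all $r$-subsets of $U$ belong to $\mathcal G$ and are disjoint from this matching, and each of them has one of its colors. So some color appears on a proportion at least $1/(2q)$ of the $r$-subsets, and this color has the required property.
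\end{proof}

\begin{lemma}\label{forest}
Let $r\geq3$ and $q\geq1$, and let $H$ be an $r$-graph on at most $n$ vertices containing no member of $\LL_q^r$. Then some set of at most $\lceil q/r\rceil-1$ vertices meets all but at most $3r^2q^2n^{r-2}$ edges of $H$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of degree more than $3rqn^{r-2}$. A maximal matching has fewer than $rq$ vertices and meets every edge, so at most $3r^2q^2n^{r-2}$ edges avoid $X$.

Suppose that $X$ contains distinct vertices $x_1,\ldots,x_j$, where $j=\lceil q/r\rceil$. We find disjoint copies of $P_r^r$ through them one at a time. At step $i$, delete from the link of $x_i$ all sets that meet an earlier copy or contain another of these vertices. At most $2rqn^{r-2}$ sets are deleted, so more than $n^{r-2}$ remain. By Lemma \ref{kalai}, they contain a $P_r^{r-1}$. Inserting $x_i$ in the middle of its $2r-2$ vertices gives a $P_r^r$. The resulting forest has $jr\geq q$ edges, a contradiction.
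\end{proof}

For the rest of this section, $\E$ refers to the following experiment: choose $p$ uniformly from $[1/3,2/3]$, and then put each vertex in $W$ independently with probability $p$. The sets $W$ and $V\setminus W$ have the same distribution.

\begin{lemma}\label{transfer}
Let $k$ be sufficiently large. Let $f$ be a function on the subsets of $V$ with $|f|\leq k$, and let $Y\subseteq V$ with $|Y|\leq k^{7/6}$. Then
\[
\Big|\sum_{z\in Y}\E\Delta_zf\Big|\leq5k^{2/3}\,\E|f|+1.
\]
\end{lemma}

\begin{proof}
Fix $p$ and put $Z=|W\cap Y|-p|Y|$. Conditioning on whether $z\in W$ gives $\E_p[f\cdot(\mathbf 1_{z\in W}-p)]=p(1-p)\E_p\Delta_zf$. Hence
\[
p(1-p)\sum_{z\in Y}\E_p\Delta_zf=\E_p[fZ].
\]
By Hoeffding's inequality \cite{Hoe}, the event $|Z|>k^{2/3}$ has probability at most $2\exp(-2k^{1/6})$. Thus $|\E_p[fZ]|\leq k^{2/3}\E_p|f|+2k^{13/6}\exp(-2k^{1/6})$. Now use $p(1-p)\geq2/9$ and average over $p$.
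\end{proof}

We are ready for the stability lemma.

\begin{lemma}\label{stability}
Let $r\geq3$, $1/k\ll\varepsilon,1/r$, $n\geq k^2$ and $s=\lfloor(k-2)/r\rfloor$. Suppose that $K_n^r$ is edge-colored with no rainbow $P_k^r$, and that $G$ is a rainbow subgraph with $|G|\geq\binom nr-\binom{n-s}r$. Then at least $(1-\varepsilon)k/r$ vertices have degree at least $(1-\varepsilon)\binom n{r-1}$ in $G$.
\end{lemma}

\begin{proof}
The $r$-graph $G$ is $P_k^r$-free, so $\ell_A\leq k-1$ and $d\leq k-1$. Also $|G|\geq s\binom{n-s}{r-1}$ and $n\geq k^2$, so $d=k-O(1)$. Define the \emph{influences}
\[
I_A(z)=\E\Delta_z\ell_A,\qquad I_A(Y)=\sum_{z\in Y}I_A(z),
\]
and put
\[
w_A=I_A(V)-\sum_{z\in N(A)}\E\min\{\Delta_z\ell_A,r\}.
\]
Then $w_A\geq0$, and every $Y\subseteq V$ satisfies
\begin{equation}\label{waste}
I_A(Y)\leq r|Y\cap N(A)|+w_A.
\end{equation}
The Margulis--Russo formula gives $I_A(V)=3(\E_{2/3}\ell_A-\E_{1/3}\ell_A)\leq3k$. By (\ref{russo}), we have $h(p)\geq pd$ and $h(2/3)\leq k-1-d/3$. Thus $\Av I_A(V)=3(h(2/3)-h(1/3))\leq3(k-1)-2d$. Together with (\ref{trunc}), this yields
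\begin{equation}\label{means}
\Av I_A(V)=k+O(1),\qquad \Av w_A=O(1),\qquad \Av\E\ell_A\geq k/2-O(1).
\end{equation}

For a tuple $A=(a_1,\ldots,a_{r-1})$ and a vertex $u\notin A$, let
\[
A^u=(a_{r-2},\ldots,a_1,u),\qquad
\rho(A,u)=\E\big|\ell_A(W)+\ell_{A^u}(V\setminus W)-k\big|.
\]
If the pair $(A,u)$ is chosen uniformly, then each of $A$ and $A^u$ is a uniform tuple.

\begin{claim}\label{glue}
The average of $\rho(A,u)$ over all pairs $(A,u)$ is $O(1)$.
\end{claim}

\begin{proof}
Fix $(A,u)$ and write $v=a_{r-1}$. At most one edge of $G$ has the color of $A+u$. If this edge exists and differs from $A+u$, let $y$ be one of its vertices outside $A+u$. Otherwise let $y=u$.

Take a longest path of $G$ that begins with $A$ and continues in $W\setminus\{u,y\}$. Take also a longest path that begins with $A^u$ and continues in $(V\setminus W)\setminus\{v,y\}$. They share exactly the vertices $a_1,\ldots,a_{r-2}$. The reverse of the second path, the edge $A+u$ and the first path together form a tight path
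\[
\ldots,u,a_1,\ldots,a_{r-2},v,\ldots
\]
in $K_n^r$. It is rainbow by the choice of $y$. Hence
\[
\ell_A(W\setminus\{u,y\})+\ell_{A^u}((V\setminus W)\setminus\{v,y\})\leq k-2.
\]

Next, $\ell_A(W)-\ell_A(W\setminus\{u,y\})\leq\Delta_u\ell_A(W)+\Delta_y\ell_A(W-u)$. For each $p$, the event $u\notin W$ has probability at least $1/3$. So the right side has expectation at most $I_A(u)+3I_A(y)\leq4(r+w_A)$, by (\ref{waste}). The same argument applies to $A^u$. Therefore the function
\[
f(W)=\ell_A(W)+\ell_{A^u}(V\setminus W)-k
\]
satisfies $\E f^+\leq4(2r+w_A+w_{A^u})$. By (\ref{means}), the average of $\E f^+$ is $O(1)$, and the average of $\E f$ is at least $-O(1)$. The claim follows from $|f|=2f^+-f$.
\end{proof}

Put $K=k^{7/6}$. The function $f$ above has $\E\Delta_zf=I_A(z)-I_{A^u}(z)$. So Lemma \ref{transfer} gives
\begin{equation}\label{compare}
|I_A(Y)-I_{A^u}(Y)|\leq5k^{2/3}\rho(A,u)+1\qquad\text{whenever }|Y|\leq K.
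\end{equation}

Call an $(r-1)$-set $A$ \emph{light} if $|N(A)|\leq K$, and \emph{heavy} otherwise. For a heavy tuple $A$, let $Y_A=N(A)$. For a light tuple $A=(a_1,\ldots,a_{r-1})$, let $Y_A=Y_A'\cup Y_A''$, where
\[
Y_A'=\{z\in N(A):A-a_{r-1}+z\text{ is light}\},\qquad
Y_A''=\{z\in N(A):A-a_1+z\text{ is light}\}.
\]

\begin{claim}\label{small}
$\Av I_A(Y_A)=O(k^{11/12})$.
\end{claim}

\begin{proof}
The proportion of heavy tuples is at most $d/K\leq k^{-1/6}$. As $I_A(V)\leq3k$, they contribute at most $3k^{5/6}$.

For any tuple $A=(a_1,\ldots,a_{r-1})$, put $R=\{a_1,\ldots,a_{r-2}\}$. Let $\mu_A$ be the maximum of $I_A(Y)$ over the sets $Y\subseteq V\setminus R$ such that $|Y|\leq K$ and $R+z$ is light for all $z\in Y$. Fix a set $Y$ attaining the maximum. By (\ref{waste}) and (\ref{compare}), for each $u\notin A$,
\[
\mu_A\leq r|Y\cap N(A^u)|+w_{A^u}+5k^{2/3}\rho(A,u)+1.
\]
If $z\in N(A^u)$, then $u\in N(R+z)$. So the average of $|Y\cap N(A^u)|$ over $u$ is at most $K^2/(n-r+1)=O(k^{1/3})$. It follows that
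\begin{equation}\label{mu}
\Av\mu_A=O(k^{2/3}).
\end{equation}
For light $A$, we have $I_A(Y_A')\leq\mu_A$. It remains to bound $I_A(Y_A'')$.

Let $A$ be light and $z\in Y_A''$. Put $A[z]=(a_2,\ldots,a_{r-1},z)$. This tuple is light, and $I_{A[z]}(Y_A'')\leq\mu_{A[z]}$ by definition. Apply Lemma \ref{rotation} to the ordering $(x_1,\ldots,x_r)=(A,z)$, for which $A_r=A$ and $A_1=A[z]$. It gives
\[
\E|\ell_A-\ell_{A[z]}|\leq\sigma(A,z),\qquad\text{where }\sigma(A,z)=\sum_{i=1}^rI_{A_i}(x_i).
\]
Hence, by Lemma \ref{transfer},
\[
I_A(Y_A'')\leq\mu_{A[z]}+5k^{2/3}\sigma(A,z)+1.
\]
If $|Y_A''|\geq k^{11/12}$, we average this over $z\in Y_A''$. Otherwise we use (\ref{waste}). In both cases,
\[
I_A(Y_A'')\leq rk^{11/12}+w_A+1+k^{-11/12}\sum_{z\in Y_A''}\big(\mu_{A[z]}+5k^{2/3}\sigma(A,z)\big).
\]
Each light tuple equals $A[z]$ for at most $K$ pairs $(A,z)$. Also
\[
\Av\sum_{z\in N(A)}\sigma(A,z)=r\Av I_A(N(A))=O(k).
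\]
So, by (\ref{mu}), the last term contributes $k^{-11/12}\cdot O(Kk^{2/3}+k^{5/3})=O(k^{11/12})$ to the average.
\end{proof}

For an $(r-1)$-set $A$, let $N^*(A)$ be the set of $z\in N(A)$ such that $A$ is light and every other $(r-1)$-subset of $A+z$ is heavy. Thus $|N^*(A)|\leq K$. For a tuple $A$, put
\[
\eta_A=\sum_{z\in V}\big|I_A(z)-r\cdot\mathbf 1_{z\in N^*(A)}\big|.
\]

\begin{claim}\label{star}
$\Av|N^*(A)|\geq k/r-O(k^{11/12})$ and $\Av\eta_A=O(k^{11/12})$.
\end{claim}

\begin{proof}
For $e\in G$, let $\Gamma(e)=\{x\in e:e-x\text{ is light}\}$. Suppose that $|\Gamma(e)|\neq1$. Order $e$ as $(x_1,\ldots,x_r)$ with the vertices of $\Gamma(e)$ consecutive, and define $A_i$ as in Lemma \ref{rotation}. If $x_i\notin\Gamma(e)$, then $A_i$ is heavy. If $x_i\in\Gamma(e)$, then $x_{i-1}$ or $x_{i+1}$ also lies in $\Gamma(e)$. In both cases $x_i\in Y_{A_i}$. By Lemma \ref{rotation}, the edge $e$ therefore contributes at least $r$ to $\sum_AI_A(Y_A)$.

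By Claim \ref{small}, all but $O(k^{11/12})\binom n{r-1}$ edges of $G$ have $|\Gamma(e)|=1$. The number of edges with $|\Gamma(e)|=1$ is $\binom n{r-1}\Av|N^*(A)|$, so the first assertion follows.

Now let $z\in N^*(A)$, and apply Lemma \ref{rotation} to the ordering $(A,z)$. It gives $(r-I_A(z))^+\leq\sum_{i<r}I_{A_i}(x_i)$, where $A_1,\ldots,A_{r-1}$ are heavy. For each $i$, the map $(A,z)\mapsto(A_i,x_i)$ is injective. Hence
\[
\Av\sum_{z\in N^*(A)}(r-I_A(z))^+\leq r\Av I_A(Y_A)=O(k^{11/12}).
\]
The second assertion now follows from (\ref{means}), the first assertion and the identity
\[
\eta_A=I_A(V)-r|N^*(A)|+2\sum_{z\in N^*(A)}(r-I_A(z))^+. \qedhere
\]
\end{proof}

Apply (\ref{compare}) to $Y=N^*(A)\setminus N^*(A^u)$. Since $I_A(Y)\geq r|Y|-\eta_A$ and $I_{A^u}(Y)\leq\eta_{A^u}$, we obtain
\[
r|N^*(A)\setminus N^*(A^u)|\leq\eta_A+\eta_{A^u}+5k^{2/3}\rho(A,u)+1.
\]
So $|N^*(B)\setminus N^*(B')|$ has mean $O(k^{11/12})$ when $(B,B')$ is a uniform pair of $(r-1)$-sets sharing $r-2$ vertices. The same bound holds for a uniform pair of disjoint $(r-1)$-sets: take a random sequence of $2r-2$ distinct vertices, and apply the triangle inequality along its $r$ intervals of length $r-1$. It also holds when $B$ and $B'$ are independent, since they then intersect with probability $O(1/n)$.

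Let $\theta_z$ be the proportion of $(r-1)$-sets $B$ with $z\in N^*(B)$. We have shown that
\[
\sum_z\theta_z\geq k/r-O(k^{11/12})\qquad\text{and}\qquad\sum_z\theta_z(1-\theta_z)=O(k^{11/12}).
\]
The vertices with $\theta_z<1-\varepsilon$ contribute $O(k^{11/12}/\varepsilon)$ to the first sum. So at least $(1-\varepsilon)k/r$ vertices have $\theta_z\geq1-\varepsilon$, and each of them has the required degree.
\end{proof}

\section{$r$-uniform hypergraphs with $r\geq3$}

We regard each tight path as having a fixed vertex order. Its two \emph{ends} are the sets of its first $r-1$ and its last $r-1$ vertices. The ends of a tight linear forest are the ends of its components.

\begin{proof}[Proof of Theorem \ref{main}]
For the lower bound, take a set $S$ of $s$ vertices. Color the edges avoiding $S$ with $\ar(n-s,r,\LL_t^r)-1$ colors and no rainbow member of $\LL_t^r$. Give every other edge a new color of its own. At most $rs$ edges of a $P_k^r$ meet $S$, and the others form a tight linear forest with at least $t$ edges. So no $P_k^r$ is rainbow.

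For the upper bound, choose $\varepsilon$ with $1/k\ll\varepsilon\ll1/r$. Let $C$ be a coloring of $K_n^r$ with no rainbow $P_k^r$ and with as many colors as possible. Let $G$ contain exactly one edge of each color. By the lower bound, $|G|\geq\binom nr-\binom{n-s}r$.

Let $S$ be the set of vertices of degree at least $(1-\varepsilon)\binom n{r-1}$ in $G$. Put $m=|S|$ and $U=V(K_n^r)\setminus S$. Lemmas \ref{stability} and \ref{kalai} give
\[
(1-\varepsilon)k/r\leq m\leq2k.
\]
For $z\in S$, let $M_z=\{A\in\binom U{r-1}:A+z\notin G\}$, and put $M=\sum_{z\in S}|M_z|$. Then
\[
|M_z|\leq\varepsilon\binom n{r-1}\leq2\varepsilon\binom{|U|}{r-1}.
\]

A set $X\subseteq U$ with $0\leq|X|\leq r-1$ is \emph{$z$-poor} if a proportion at least $1/(4r)$ of the $(r-1)$-subsets of $U$ containing $X$ lie in $M_z$. An $(r-1)$-subset of $U$ is \emph{$z$-bad} if it contains a $z$-poor set, and \emph{$z$-good} otherwise. By double counting, at most $4r\binom{r-1}i|M_z|$ of the $(r-1)$-sets contain a $z$-poor $i$-set. Hence the number of $z$-bad sets is $O(|M_z|)$.

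An $(r-1)$-subset of $U$ is \emph{bad} if it is $z$-bad for at least $m/2$ vertices $z\in S$, and \emph{good} otherwise. The family $\Lambda$ of bad sets satisfies
\begin{equation}\label{lambda}
|\Lambda|=O(M/k)\qquad\text{and}\qquad|\Lambda|=O(\varepsilon n^{r-1}).
\end{equation}
Put $q=k-rm$, so that $q\leq\varepsilon k$.

\begin{claim}\label{link}
There is no nonempty rainbow tight linear forest $F$ in $U$ with $q\leq|F|\leq m/10$ and at most one bad end.
\end{claim}

\begin{proof}
Let $A$ be a $z$-good tuple, and let $B$ be a uniform tuple in $U$. The set $A$ is not $z$-poor, so $A+z\in G$. No final segment of $A$, including the empty one, is $z$-poor. So the sequence $A\,z\,B$ fails to be a tight path of $G$ with probability at most $(r-1)/(4r)+O(1/n)<1/4$. The same holds for $B\,z\,A$. Moreover, $B$ meets a given set of $O(k)$ vertices with probability $O(1/k)$, and it is $z'$-bad for a given $z'\in S$ with probability $O(\varepsilon)$. Thus we can choose $B$ to satisfy two path conditions at once, to avoid $O(k)$ given vertices, and to be $z'$-good.

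Suppose that $F$ exists, with components $Q_1,\ldots,Q_c$. We may assume that all its ends are good, except possibly the first end of $Q_1$. To each of the other $2c-1$ ends $A$, assign a different vertex $z\in S$ such that $A$ is $z$-good and the color of $A+z$ does not appear on $F$. This is possible because each end has more than $m/2$ candidates, of which at most $3|F|$ are excluded. Call these vertices $z_1,\ldots,z_{2c-1}$ in order, and call the other vertices of $S$ $z_{2c},\ldots,z_m$.

By the first paragraph, we can choose tuples $B_1,B_2,\ldots$ one at a time so that
\[
Q_1\,z_1\,B_1\,z_2\,Q_2\,z_3\,B_2\,z_4\cdots Q_c\,z_{2c-1}\,B_c\,z_{2c}\,B_{c+1}\cdots z_m\,B_{m-c+1}
\]
is a tight path whose edges meeting $S$ all lie in $G$. Here each of $B_c,\ldots,B_{m-c}$ is chosen to be $z$-good for the vertex $z$ that follows it. We also require every $B_i$ to avoid the $|F|$ edges of $G$ whose colors appear on $F$. The path is then rainbow. Each vertex of $S$ lies in $r$ of its edges, and no edge contains two vertices of $S$. So it has $|F|+rm\geq k$ edges, a contradiction.
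\end{proof}

Call an edge in $U$ \emph{good} if all its $(r-1)$-subsets are good. By (\ref{lambda}), at least three quarters of the edges in $U$ are good. Applying Claim \ref{link} to a single good edge shows that $q\geq2$, and hence $m\leq s$. The claim also shows that there is no rainbow matching of $q$ good edges. Since $|U|>4r^2q^2$, Lemma \ref{zero} provides a color, which we call $0$, such that
\begin{equation}\label{background}
\text{every set of at most $rq$ vertices is disjoint from a good edge of color $0$.}
\end{equation}

To \emph{erase} a color is to replace it by $0$ on all edges in $U$. A subgraph in $U$ that is rainbow after some colors have been erased is also rainbow under $C$.

\begin{claim}\label{erase}
By erasing at most $M/2$ colors, we can obtain a coloring $C'$ of $\binom Ur$ with no rainbow member of $\LL_q^r$.
\end{claim}

\begin{proof}
For $e\in\binom Ur$, let $J(e)=\{x\in e:e-x\text{ is bad}\}$. For $A\in\Lambda$ and $J\subseteq A$, the edges $A+x$ with $x\in U\setminus A$ and $J(A+x)=J+x$ form a \emph{bundle}. There are at most $2^{r-1}|\Lambda|$ bundles.

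By \emph{cleaning} we mean the following process: while some bundle has at least one and at most $5rq$ nonzero colors, erase these colors. A bundle treated in this way has only color $0$ from then on. By (\ref{lambda}), all cleanings together therefore erase at most $5rq\cdot2^{r-1}|\Lambda|=O(\varepsilon M)$ colors. After a cleaning, the following holds.

\begin{itemize}
\item[$(*)$] Let $e$ have a nonzero color and let $x\in J(e)$. Suppose that at most $3rq$ vertices and at most $2rq$ colors are forbidden. Then there is an unforbidden vertex $x'\in U$ such that $e'=e-x+x'$ is an edge with an unforbidden nonzero color and $J(e')=J(e)-x+x'$.
\end{itemize}

Indeed, the bundle at $e-x$ that contains $e$ has more than $5rq$ nonzero colors.

Perform a cleaning. Call an edge $e$ \emph{deep} if its color is nonzero and $J(e)=e$. Let $\mathcal R$ be the family of $(r-2)$-sets that lie in a deep edge. We show that $R+u$ is bad for all $R\in\mathcal R$ and $u\in U\setminus R$. Suppose that $R+u$ is good, and let $e=R+v+x$ be deep. Then $u\notin e$. Begin a path with the sequence $u,R,v$. Apply $(*)$ first to $e$ and $x$, and then to each new edge and its first vertex. All the new edges are deep, so we can continue until we have a rainbow tight path with $q$ edges. Its first end is good, contrary to Claim \ref{link}.

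It follows that $|\mathcal R|(|U|-r+2)\leq(r-1)|\Lambda|$. Let $H_0$ contain one deep edge of each color that appears on a deep edge. Then $H_0$ is rainbow, and hence $P_k^r$-free. Write the members of $\partial H_0$ as increasing sequences. Deleting any fixed coordinate leaves at most $|\mathcal R|$ different sequences. So the Loomis--Whitney inequality \cite{LW} gives $|\partial H_0|^{r-2}\leq|\mathcal R|^{r-1}$. By Lemma \ref{kalai} and (\ref{lambda}),
\[
|H_0|\leq k|\mathcal R|\cdot|\mathcal R|^{1/(r-2)}=O(M/n)\cdot O(\varepsilon^{1/(r-2)}n)=O(\varepsilon^{1/(r-2)}M).
\]
Erase the colors of $H_0$, clean again, and call the resulting coloring $C'$. In total, at most $M/2$ colors have been erased. Under $C'$, property $(*)$ holds and no edge is deep.

Suppose that $F\in\LL_q^r$ is rainbow under $C'$. If the first or last edge of some component has color $0$, delete it. In its place, use (\ref{background}) to add a good edge of color $0$ as a new component. Now the edge at each bad end of $F$ has a nonzero color.

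Consider a bad end, and orient its component so that the last edge is $e=(x_1,\ldots,x_r)$ and this end is $e-x_1$. Since $e$ is not deep, there is a least $i$ with $x_i\notin J(e)$. Extend the component $i-1$ times by $(*)$, each time with a new vertex and a new color. The new last edge $e'$ begins with $x_i$, and $x_i\notin J(e')$. So the new end is good.

Do this at every bad end. Throughout the process, the forest has at most $q+2q(r-1)\leq2rq$ edges and at most $3rq$ vertices, so $(*)$ applies. We finish with a rainbow tight linear forest whose ends are all good and whose size lies between $q$ and $2rq\leq m/10$. This contradicts Claim \ref{link}.
\end{proof}

Let $H$ consist of the edges of $G$ in $U$ that have a nonzero color under $C'$. Then $G$ has at most $|H|+1+M/2$ edges in $U$, and it misses at least $M$ edges meeting $S$. Hence
\begin{equation}\label{count}
|G|\leq\binom nr-\binom{n-m}r+|H|+1-\frac M2.
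\end{equation}

\begin{claim}\label{ms}
$m=s$.
\end{claim}

\begin{proof}
By (\ref{background}) and Claim \ref{erase}, $H$ contains no member of $\LL_{q-1}^r$. We have $q-1\leq r(s-m+1)$ and $q^2\leq\varepsilon^2n$. So, by Lemma \ref{forest}, all but $O(\varepsilon^2n^{r-1})$ edges of $H$ meet some set of at most $s-m$ vertices of $U$. The definition of $S$ now gives
\[
|H|+1\leq\big((s-m)(1-\varepsilon)+O(\varepsilon^2)\big)\binom n{r-1}.
\]
On the other hand, (\ref{count}) gives
\[
|H|+1\geq\binom{n-m}r-\binom{n-s}r\geq(s-m)\big(1-O(1/k)\big)\binom n{r-1}.
\]
Thus $(s-m)(\varepsilon-O(1/k))\leq O(\varepsilon^2)$. Since $s-m$ is a nonnegative integer, it is zero.
\end{proof}

By Claim \ref{ms}, we have $q=t$. The coloring $C'$ uses at least $|H|+1$ colors, so $|H|+1\leq\ar(n-s,r,\LL_t^r)-1$. Together with (\ref{count}), this proves the upper bound.

The two bounds agree, so equality holds throughout. Hence $M=0$, no color was erased, and $U$ has no rainbow member of $\LL_t^r$ under $C$. Furthermore, every edge meeting $S$ lies in $G$, and every color appearing in $U$ is represented by an edge of $G$ in $U$. Therefore each edge meeting $S$ has a color used on no other edge.
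\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
Put $n'=n-s$, which is large in terms of $r$. By Theorem \ref{main}, it suffices to evaluate $\ar(n',r,\LL_t^r)$. Given a coloring of $K_{n'}^r$ with no rainbow member of $\LL_t^r$, let $0$ be the color provided by Lemma \ref{zero} with $q=t$. Since we can always add a disjoint edge of color $0$,
\begin{equation}\label{nonzero}
\text{every rainbow member of $\LL_{t-1}^r$ uses color $0$.}
\end{equation}
Let $H$ contain one edge of each nonzero color.

\medskip\noindent{\bf Case 1.}\quad $t=2$.

By (\ref{nonzero}), all edges have color $0$. Hence $\ar(n',r,\LL_2^r)=2$.

\medskip\noindent{\bf Case 2.}\quad $t=3$.

By (\ref{nonzero}), two edges with different nonzero colors cannot be disjoint or share $r-1$ vertices. Suppose that they share exactly $r-2$ vertices. Then they are the first and last edges of a $P_3^r$. By the previous observation its middle edge has color $0$, so the path is rainbow, a contradiction. Thus any two edges of $H$ share at least $1$ and at most $r-3$ vertices.

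Conversely, any two edges of a member of $\LL_3^r$ share $0$, $r-2$ or $r-1$ vertices. So any $r$-graph with the above intersection property can be made rainbow, with color $0$ on all other edges. Hence $\ar(n',r,\LL_3^r)-2$ is the largest size of such an $r$-graph $H$.

For $r=3$, this size is $1=D(n'-1,2,0)$. Let $r\geq4$. If all edges of $H$ are required to have a common vertex, then the largest size is $D(n'-1,r-1,r-3)$, as one sees from the link of that vertex. A greedy packing shows that this number is $\Omega(n^{r-3})$. If there is no common vertex, fix $e\in H$, and for each $x\in e$ fix an edge $f_x\in H$ avoiding $x$. Every edge of $H$ contains a pair $\{x,y\}$ with $x\in e$ and $y\in f_x$. There are at most $r^2$ such pairs. Each lies in at most $n^{r-4}$ edges, because no $(r-2)$-set lies in two edges. So $H$ is smaller in this case, and $\ar(n',r,\LL_3^r)=D(n'-1,r-1,r-3)+2$.

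\medskip\noindent{\bf Case 3.}\quad $4\leq t\leq r+1$.

Lemma \ref{forest} with $q=t-1\leq r$, together with (\ref{nonzero}), gives $|H|=O(n^{r-2})$. For the lower bound, greedily choose $\Omega(n^{r-2})$ edges through a vertex $x$, no two of which share $r-1$ vertices. Give them different colors, and give all other edges one further color. In a tight linear forest, the edges through $x$ are consecutive, and no two consecutive edges were both chosen. A rainbow forest has at most one edge that was not chosen. It therefore has at most two chosen edges, and at most three edges in all.
\end{proof}

\section{3-uniform hypergraphs}

\begin{proof}[Proof of Theorem \ref{three}]
The first two cases follow from Theorem \ref{values}. By Theorem \ref{main}, it remains to show that $\ar(n',3,\LL_4^3)=n'+1$ for large $n'$. We write $abc$ for $\{a,b,c\}$.

For the lower bound, let $T=\{x,y,v,a,b,c,d\}$ be a set of seven vertices, and put
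\[
H^*=\{xyw:w\notin T\}\cup\{xva,\ xvb,\ xcd,\ yvc,\ yvd,\ yab\}.
\]
Give the $n'-1$ edges of $H^*$ different colors, and give all other edges one further color. From a rainbow member of $\LL_4^3$, we could delete one edge and be left with three edges of $H^*$. These three edges would form a $P_3^3$ or a copy of $\{123,345,456\}$, or else one of them would be disjoint from the other two.

The only pairs that lie in two edges of $H^*$ are $xy$, $xv$ and $yv$, and no edge contains two of these pairs. So $H^*$ has no $P_3^3$. The only two disjoint edges of $H^*$ are $xcd$ and $yab$, and neither shares two vertices with another edge. This excludes the other two possibilities. Hence $\ar(n',3,\LL_4^3)\geq n'+1$.

For the upper bound, let $C$ be a coloring of $K_{n'}^3$ with no rainbow member of $\LL_4^3$. Define the color $0$ and the $3$-graph $H$ as in the proof of Theorem \ref{values}, so that (\ref{nonzero}) holds with $t=4$. Suppose for a contradiction that $|H|\geq n'$.

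A path with three edges in the link of a vertex would give a $P_3^3$ in $H$. So every component of a link is a star or a triangle. In particular, every degree is at most $n'-1$, and no vertex lies in all edges of $H$.

\begin{claim}\label{pair}
Some pair of vertices lies in at least five edges of $H$.
\end{claim}

\begin{proof}
It suffices to find at most nine pairs such that all but two edges of $H$ contain one of them. If any two edges of $H$ intersect, then the pairs are found as in Case 2 above.

Otherwise, let $e,f\in H$ be disjoint. We show that every other edge $g\in H$ meets both. Suppose that $g\cap f=\emptyset$. By (\ref{nonzero}), we have $|g\cap e|=1$. Let $g'\subseteq e\cup g$ be a triple such that $e,g',g$ is a tight path. The four edges $e,g',g,f$ are not rainbow, so $g'$ has the same color as $e$, $g$ or $f$. Deleting that edge leaves a forest that contradicts (\ref{nonzero}).
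\end{proof}

Let $xy$ be the pair given by Claim \ref{pair}, and let $B=\{w:xyw\in H\}$. Let $Z$ be the set of vertices outside $B\cup\{x,y\}$. An edge avoiding $x$ and $y$ would be disjoint from two edges through $xy$. So, by (\ref{nonzero}), every edge of $H$ meets $\{x,y\}$.

Let $L_x$ be the graph of pairs $ab$ such that $xab\in H$ and $y\notin\{a,b\}$, and define $L_y$ symmetrically. If $ab\in L_x$ and $a\in B$, then $b,a,x,y,w$ is a $P_3^3$ in $H$ for a suitable $w\in B$. Hence $L_x$ is a graph on $Z$, and so is $L_y$. We have
\[
|H|=n'-2-|Z|+|L_x|+|L_y|,
\]
so it suffices to show that $|L_x|+|L_y|\leq|Z|+1$.

\begin{claim}\label{links}
The following statements hold, also with $x$ and $y$ interchanged.

\noindent{\rm(i)} A pair in $L_x\cap L_y$ meets no other pair in $L_x\cup L_y$.

\noindent{\rm(ii)} If $va$ and $vb$ are different edges of $L_x$, then every edge of $L_y$ other than $ab$ contains $v$.
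\end{claim}

\begin{proof}
If $ab\in L_x\cap L_y$ and $bc\in L_y$ with $c\neq a$, then $x,a,b,y,c$ is a $P_3^3$ in $H$. By symmetry, this proves (i).

For (ii), every edge of $L_y$ meets $\{v,a,b\}$, by (\ref{nonzero}). So, if (ii) fails, we may assume that $au\in L_y$ for some $u\notin\{v,b\}$. The tight path $u,y,a,x,v,b$ is not rainbow, and therefore $C(xya)\neq0$. Choose $w\in B$ with $C(xyw)\neq C(xya)$. The color $C(xya)$ differs from at least one of $C(yau)$ and $C(xav)$. So one of the paths $u,a,y,x,w$ and $v,a,x,y,w$ contradicts (\ref{nonzero}).
\end{proof}

If $L_x$ and $L_y$ are both matchings, then $|L_x|+|L_y|\leq|Z|$. So we may assume that $L_x$ has two edges $va$ and $vb$.

\medskip\noindent{\bf Case 1.}\quad $L_y$ has at least two edges containing $v$.

By Claim \ref{links}(ii), each of $L_x$ and $L_y$ has at most one edge avoiding $v$. By Claim \ref{links}(i), no pair containing $v$ lies in both graphs. Hence $|L_x|+|L_y|\leq(|Z|-1)+2$.

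\medskip\noindent{\bf Case 2.}\quad $L_y$ has at most one edge containing $v$.

If $ab\notin L_y$, then $|L_y|\leq1$ by Claim \ref{links}(ii), while $|L_x|\leq|Z|$. If $ab\in L_y$, then $|L_y|\leq2$, and $ab\notin L_x$ by Claim \ref{links}(i). The component of $v$ in $L_x$ is then a star, so $|L_x|\leq|Z|-1$.

\medskip
In both cases $|H|\leq n'-1$, a contradiction. So $C$ uses at most $n'$ colors, and $\ar(n',3,\LL_4^3)=n'+1$.
\end{proof}

\end{document}
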